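\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,left=3cm,right=3cm,bottom=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\I}{\mathcal{I}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ged}{\mathrm{EDdeg}_{\mathrm{gen}}}
\DeclareMathOperator{\Sym}{Sym}
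\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ED}{ED}
\DeclareMathOperator{\ldeg}{Ldeg}

\title{The learning degree of polynomial neural networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The learning degree of a polynomial neural network counts the complex critical points of the squared loss on its neurovariety. Kubjas, Li and Wiesmann bounded it by the generic Euclidean distance degree, which grows polynomially with the number $k$ of outputs. We show that, for any depth, hidden widths and activation degree, the learning degree is nondecreasing and eventually constant in $k$. The bound is attained only for a single output or a filling architecture. For widths $(2,h,k)$ and activation degree $r$ we give an explicit formula. It is always an upper bound, and we prove that it is exact when $r\geq h^2$, $h\leq 4$, $k=2$ or $r\leq h+1$.
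\end{abstract}

\maketitle

\section{Introduction}

Training a neural network means minimizing a nonconvex loss, and the number of critical points is a basic measure of the difficulty of this task. If the activation is a monomial, the functions computed by the network are Zariski dense in an algebraic variety, the neurovariety \cite{KTB}. Kubjas, Li and Wiesmann \cite{KLW} call the number of critical points of the loss on this variety the \emph{learning degree}. For the squared loss they bound it by the generic Euclidean distance (ED) degree \cite[Theorem 6.3]{KLW}. For widths $(2,2,k)$ and quadratic activation they obtain the bound $8k^2-12k+3$ \cite[Theorem 6.5]{KLW}. Their experiment for $k=3$ suggests at most $3$ critical points rather than $39$ \cite[Remark 6.9]{KLW}.

The generic ED degree has since been computed for convolutional networks \cite{SMK}, and the landscape of shallow networks with one output has been studied in \cite{ABKPT}. The work closest to ours is by Graziani \cite{Gra}. He attaches to a network the variety $Y$ of spaces spanned by its last hidden layer. He proves that the generic ED degree is eventually a polynomial in $k$ with leading term $4^b\deg(Y)k^b/b!$, where $b=\dim Y$, and he computes it for widths $(2,2,k)$ and any activation degree.

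In this paper we study the learning degree itself. The quadratic form defined by training data is special in two ways: it is the same on every output, and on each output it is given by a moment matrix. In \S\ref{sec:background} we set up the critical equations. In \S\ref{sec:output} we draw the consequences of the first property for all architectures. In \S\ref{sec:two} we turn to shallow networks with two inputs, state our formula, and deal with the second property. The formula is derived in \S\ref{sec:count}.

\textbf{Main contributions.} In Theorem~\ref{thm:stable} we prove that the learning degree of any architecture is nondecreasing in $k$ and constant for $k\geq b+1$, and we bound it explicitly, independently of $k$. The threshold $b+1$ cannot be lowered in general. In Theorem~\ref{thm:strict} we show that the learning degree equals the generic ED degree if and only if $k=1$ or the architecture is filling. In Theorem~\ref{thm:two} we give a formula for the learning degree for widths $(2,h,k)$. For example, a non-filling network with widths $(2,2,k)$, $k\geq2$, and activation degree $r$ has learning degree exactly $3(2r-3)^2$. We do not settle the whole family: if $k\geq3$, $h\geq5$ and $h+2\leq r<h^2$, we prove only that the formula is an upper bound.

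Several ideas come from elsewhere. Eliminating the last layer is the variable projection method \cite{GP}. It leads to linear optimization over a subvariety of a Grassmannian, a problem studied in \cite{FRS,FHR}. The description of the conormal variety over $Y$ is that of \cite{Gra}. Stabilization of ED degrees was explained for Segre varieties by Ottaviani, Sodomaco and Ventura \cite{OSV}; see Remark~\ref{rem:osv}.

\section{Background}\label{sec:background}

A \emph{polynomial neural network (PNN)} with widths $(d_0,\dots,d_L)$, $L\geq 2$, and activation degree $r$ is a map
\[
W_L\circ\rho_r\circ W_{L-1}\circ\dots\circ\rho_r\circ W_1,\qquad W_i\in\R^{d_i\times d_{i-1}},
\]
where $\rho_r$ raises each coordinate to the power $r$. We fix $r$ and $d_0,\dots,d_{L-1}$ and let $k=d_L$ vary. Let $V$ be the space of complex forms of degree $r^{L-1}$ in $d_0$ variables, and let $n=\dim V$. The \emph{neurovariety} $\V_k\subseteq V^k$ is the Zariski closure of the set of networks. The architecture is \emph{filling} if $\V_k=V^k$.

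\subsection{The learning degree}

Take $N\geq n$ general real training pairs $(\x_j,\y_j)$. The bilinear form
\begin{equation}\label{eq:q}
q(f,f')=\frac1N\sum_{j=1}^N f(\x_j)f'(\x_j)
\end{equation}
on $V$ is positive definite on real vectors. We extend it to $V^k$ by summing over the outputs, write $q(f)=q(f,f)$, and use $\perp$ for orthogonality with respect to $q$. Up to an additive constant, the mean squared error of $f\in V^k$ is $q(f-t)$, where the least squares fit $t\in V^k$ is general.

For any positive definite $q$ on $V$, let $\ED_q(\V_k)$ be the number of complex critical points of $q(f-t)$ on the regular locus of $\V_k$ for general $t$. It is the degree of the map $(f,u)\mapsto f+u$ on the conormal variety
\[
\NN_k=\overline{\{(f,u): f\in(\V_k)_{\mathrm{reg}},\ u\perp T_f\V_k\}}\subseteq V^k\times V^k,
\]
which is irreducible of dimension $kn$; see \cite{DHOST}. For general $t$ the critical points are nondegenerate. Nondegenerate critical points persist under perturbation. Hence no $t$ has more than $\ED_q(\V_k)$ of them, and $\ED_{q'}(\V_k)\geq\ED_q(\V_k)$ for $q'$ near $q$.

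\begin{definition}[{\cite[Definition 6.1]{KLW}}]
The \emph{learning degree} $\ldeg(k)$ is $\ED_q(\V_k)$ for the form \eqref{eq:q} of general samples.
\end{definition}

The generic ED degree $\ged(\V_k)$ is the same count for a general form on $V^k$. It is the sum of the polar degrees \cite[Theorem 5.4]{DHOST}, that is, the degree of the cone $\NN_k$.

\subsection{The feature variety}

For general weights, the polynomials computed by the last hidden layer span a subspace $U\subseteq V$ of some fixed dimension $h\leq d_{L-1}$.

\begin{definition}
The \emph{feature variety} $Y\subseteq\Gr(h,V)$ is the closure of the set of these subspaces. We write $b=\dim Y$.
\end{definition}

The variety $Y$ is irreducible and its real points are dense. Rescaling neurons shows that $b\leq\sum_{i=1}^{L-1}d_i(d_{i-1}-1)$. Since $Y$ is projective and the last layer is arbitrary,
\[
\V_k=\bigcup_{U\in Y}U^k .
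\]
In particular, $\V_k$ is stable under $\GL_k$. Let $Y^\circ$ be the dense open set of smooth points $U\in Y$ on which $q$ is nondegenerate.

For a smooth point $U$ we have $T_UY\subseteq\Hom(U,V/U)$. Consider the scheme
\[
\I_k=\Big\{(U,f,u):\ U\in Y_{\mathrm{reg}},\ f\in U^k,\ u\in(U^\perp)^k,\ \sum_iq(\xi f_i,u_i)=0\ \ \forall\,\xi\in T_UY\Big\}.
\]
It is locally cut out by $b$ equations in a smooth variety of dimension $b+kn$. Thus all its components have dimension at least $kn$.

\begin{definition}
The output width $k$ is \emph{regular} if $\I_k$ is irreducible and a general $f\in\V_k$ lies in $U^k$ for only one $U\in Y$.
\end{definition}

\begin{lemma}\label{lem:fiber}
If $k$ is regular, then a general fiber of $\I_k\to V^k$, $(U,f,u)\mapsto f+u$, consists of $\ED_q(\V_k)$ reduced points, all with $U\in Y^\circ$.
\end{lemma}

\begin{proof}
The map $(U,f)\mapsto f$ is birational. Choose a dense open set $\Omega\subseteq\V_k$ over which it is an isomorphism and $U\in Y^\circ$. There $T_f\V_k$ is spanned by $U^k$ and lifts of the vectors $(\xi f_i)_i$. So the part of $\I_k$ over $\Omega$ is the normal bundle of $\Omega$, a dense open subset of $\NN_k$. The remaining parts of $\I_k$ and $\NN_k$ have dimension less than $kn$ and miss a general fiber.
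\end{proof}

\section{Dependence on the Output Width}\label{sec:output}

The results of this section hold for all architectures.

\subsection{Stabilization}

\begin{theorem}\label{thm:stable}
The learning degrees satisfy
\[
\ldeg(1)\leq\ldeg(2)\leq\dots\leq\ldeg(b+1)=\ldeg(b+2)=\cdots,
\]
and all of them are at most $\big(4h(r+r^2+\dots+r^{L-1})\big)^b$.
\end{theorem}

Example~\ref{ex:EY} shows that $\ldeg(b)<\ldeg(b+1)$ occurs for every $b\geq1$. The proof consists of three lemmas, valid for every positive definite $q$.

\begin{lemma}\label{lem:regular}
Every $k\geq b+1$ is regular.
\end{lemma}

\begin{proof}
Fix $U\in Y_{\mathrm{reg}}$. For $U'\neq U$, the space $(U\cap U')^k$ has codimension at least $k>b$ in $U^k$. So a general $f\in U^k$ lies in no other $(U')^k$.

For $f\in U^k$ let $\delta(f)=\dim\{\xi\in T_UY:\xi f_i=0\text{ for all }i\}$. Choose general $v_1,\dots,v_k\in U$. A nonzero subspace of $\Hom(U,V/U)$ does not kill a general vector. Hence the $\xi\in T_UY$ killing $s$ given vectors $v_i$ form a space of dimension at most $\max(b-s,0)$. For $j\geq1$, the closed cone $\{\delta\geq j\}$ therefore meets the $k$-dimensional space $\{(c_1v_1,\dots,c_kv_k)\}$ in dimension at most $b-j$. Its codimension in $U^k$ is then at least $k-b+j>j$.

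For fixed $(U,f)$, the equations of $\I_k$ are linear in $u$, of rank $b-\delta(f)$. So the part of $\I_k$ with $\delta=j\geq1$ has dimension less than $kn$. The part with $\delta=0$ is a vector bundle over an irreducible base. Thus $\I_k$ is irreducible.
\end{proof}

Let $\mathcal S$ be the space of self-adjoint operators on $V$, with the trace pairing. For $U\in Y^\circ$ let $\Pi_U\in\mathcal S$ be the orthogonal projection onto $U$, and put $\psi_S(U)=\tr(\Pi_US)$. Since $U\mapsto\Pi_U$ is an embedding, $\psi_S$ has finitely many critical points for general $S\in\mathcal S$. They are nondegenerate and lie in any prescribed dense open subset of $Y^\circ$. We denote their number by $D_q(Y)$.

\begin{lemma}\label{lem:varpro}
If $k\geq b$ and $k$ is regular, then $\ED_q(\V_k)=D_q(Y)$.
\end{lemma}

\begin{proof}
For $v\in V$ put $S_v=q(v,\cdot)\,v$, and for $t\in V^k$ put $S_t=\sum_iS_{t_i}$. With $f=\Pi_Ut$ and $u=t-f$ we have $d\psi_{S_t}(\xi)=2\sum_iq(\xi f_i,u_i)$. By Lemma~\ref{lem:fiber}, for general $t$ the critical scheme of $\psi_{S_t}$ consists of $\ED_q(\V_k)$ reduced points.

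Let $\widehat Y\subseteq Y\times\Gr(b,\mathcal S)$ be the closure of the graph of $U\mapsto d\Pi(T_UY)$, and let $\mathcal T$ be the tautological bundle of rank $b$ on it. Each $S$ gives a section of $\mathcal T^*$ whose zero scheme on $Y^\circ$ is the critical scheme of $\psi_S$. We show that this section has no zero on $\widehat Y\setminus Y^\circ$, both for general $S$ and for general $S_t$. Then both counts equal $\int_{\widehat Y}c_b(\mathcal T^*)$.

The boundary has dimension less than $b$. So it suffices to show, for each $\tau\in\Gr(b,\mathcal S)$, that the conditions $S\perp\tau$ and $S_t\perp\tau$ have codimension $b$. This is clear for the first. The operators $S_v$ span $\mathcal S$, so there are $v_1,\dots,v_b$ for which the $S_{v_i}$ give a basis of $\tau^*$. The cone $\{t:S_t\perp\tau\}$ meets the space $\{(c_1v_1,\dots,c_bv_b,0,\dots,0)\}$ only at the origin. Hence it has codimension $b$.
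\end{proof}

\begin{lemma}\label{lem:monotone}
For every $k$ we have $\ED_q(\V_k)\leq\ED_q(\V_{k+1})$.
\end{lemma}

\begin{proof}
Let $\pi\colon\V_{k+1}\to\V_k$ be the projection $(f,v)\mapsto f$. We work on the dense open set where $(f,v)$ and $f$ are smooth points and $\pi$ is a submersion. Over it consider
\[
\mathcal Z=\{(f,v,t,t'):\ t-f\perp T_f\V_k,\ \ t'-v\perp T_v\,\pi^{-1}(f)\},
\]
an irreducible variety of dimension $(k+1)n$. At a real point with $(t,t')=(f,v)$, the projection to $(t,t')$ has injective differential. Indeed, if $\dot t=\dot t'=0$, then positive definiteness gives first $\dot f=0$ and then $\dot v=0$. So this projection is dominant. It factors through $\NN_k\times V$, hence its degree is a positive multiple of $\ED_q(\V_k)$.

Fix general $(t,t')$ and local coordinates $(\alpha,\beta)$ on $\V_{k+1}$ with $\pi=\alpha$. Put $F(\alpha)=q(f-t)$ and $G(\alpha,\beta)=q(v-t')$. For $\eps\neq0$, the critical equations of $F+\eps G$ are
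\[
\partial_\alpha F+\eps\,\partial_\alpha G=0,\qquad\partial_\beta G=0.
\]
At $\eps=0$ they define the fiber of $\mathcal Z$, whose points are simple and persist for small $\eps$. Multiplying $v$ by $\sqrt\eps$ preserves $\V_{k+1}$ and turns $F+\eps G$ into the squared distance from $(t,\sqrt\eps\,t')$. This function thus has at least $\ED_q(\V_k)$ nondegenerate critical points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
By the three lemmas, it remains to bound $D_q(Y)$. The polynomials of the last hidden layer have degree $e=r+\dots+r^{L-1}$ in the weights. Take $h$ of them that generically form a basis of $U$. Then $\psi_S=\tr(\operatorname{adj}(A)B)/\det A$, where $A$ and $B$ are their Gram matrices for $q$ and $q(S\cdot,\cdot)$. Numerator and denominator have degree at most $2he$. A general $b$-dimensional affine space of weights dominates $Y$. For general $S$, each critical point of $\psi_S$ lifts to an isolated solution of $b$ equations of degree less than $4he$ on this space. B\'ezout's theorem gives the bound.
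\end{proof}

\begin{remark}\label{rem:osv}
The three lemmas apply to any irreducible $Y\subseteq\Gr(h,V)$ with dense real points. For $h=1$ they show that the Frobenius ED degree of $Y\times\P^{k-1}$ is constant for $k>\dim Y$. In \cite{OSV} such a stabilization is proved when $Y$ is a Segre variety, and for more general $Y$ it is deduced from Conjecture 5.11 of that paper.
\end{remark}

\subsection{Comparison with the generic ED degree}

\begin{theorem}\label{thm:strict}
We have $\ldeg(k)=\ged(\V_k)$ if $k=1$ or the architecture is filling. In all other cases $\ldeg(k)<\ged(\V_k)$.
\end{theorem}

\begin{proof}
In the filling case both numbers are $1$, so assume $\V_k\neq V^k$. If $\NN_k$ contains no point $(f,-f)$ with $f\neq0$, then equality holds by \cite[Theorem 5.4]{DHOST}. Suppose it contains one. Then the projective closures of $\NN_k$ and $\{f+u=t\}$ meet in $\ED_q(\V_k)$ isolated points and in a nonempty set at infinity. The intersection has at most $\deg\NN_k$ components \cite[Example 8.4.2]{Ful}, so the inequality is strict.

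The case $k=1$ is part of \cite[Theorem 6.3]{KLW}; we check it for the special form \eqref{eq:q}. Rescaling the samples moves $q$ in the linear system spanned by the quadrics $f(\x_j)^2$, which has no base points on $\P(V)$. By Bertini's theorem, the quadric $q=0$ is transversal to a Whitney stratification of $\P(\V_1)$. By Whitney's condition (a), a nonzero point $(f,-f)\in\NN_1$ would contradict this.

Let $k\geq2$, and write $V^k=V\otimes\C^k$. The variety $\NN_k$ is stable under $(f,u)\mapsto(gf,g^{-T}u)$ for $g\in\GL_k$. Take $g=\diag(s^{-1},1,\dots,1,s)$, multiply both entries by $s$, and let $s\to0$. This shows that $(f_1\otimes e_1,u_k\otimes e_k)\in\NN_k$ for all $(f,u)\in\NN_k$. Let the cone $R\subseteq V\times V$ be the closure of the set of these pairs $(f_1,u_k)$.

For general $f$, the vectors $u_k$ form the orthogonal complement of $\{v:v\otimes e_k\in T_f\V_k\}$. The latter space has dimension $\dim\V_k-\dim\V_{k-1}$. Hence
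\[
\dim R\geq n+\dim\V_1+\dim\V_{k-1}-\dim\V_k .
\]
The inclusion $\V_k\subseteq\V_{k-1}\times\V_1$ is strict. Otherwise, adding the first output to the last shows that $\V_1$ is a linear space. It is nonzero and $\GL_{d_0}$-stable, so $\V_1=V$, and symmetry in the outputs gives $\V_k=V^k$.

Thus $\dim R>n$, and $R$ contains a point $(v,v)$ with $v\neq0$. Let $e=e_1+\sqrt{-1}\,e_2$. Both $(e_1,e_k)$ and $(e,-e)$ are pairs of nonzero vectors with dot product zero. So some $g$ satisfies $ge_1=e$ and $g^{-T}e_k=-e$, and $(v\otimes e,-v\otimes e)\in\NN_k$.
\end{proof}

\section{Shallow Networks with Two Inputs}\label{sec:two}

From now on the widths are $(2,h,k)$, and we put $m=r-h+1$. We will see that the architecture is filling if $km\leq h$, and then the learning degree is $1$. For $k=1$ the learning degree is the generic ED degree of a secant variety of the rational normal curve, which is computed in \cite[\S4]{OSS}. We treat the remaining cases.

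Let $\phi_i(m)$ be the degree of the image of a general $\P^i$ of symmetric $m\times m$ matrices under inversion, with $\phi_i(m)=0$ for $i\geq\binom{m+1}2$. These are the maximum likelihood degrees of generic linear concentration models \cite{SU}. For $m=2,3,4$ they are
\[
(1,1,1),\qquad(1,2,4,4,2,1),\qquad(1,3,9,17,21,21,17,9,3,1),
\]
and general formulas are given in \cite{MMMSV}. We also need the symmetric power series
\[
\Theta_k(z)=\sum_{I\subseteq\{1,\dots,k\}}\ \prod_{\substack{i,j\in I\\ i\leq j}}\frac{z_i+z_j}{1-z_i-z_j}\ \prod_{i\in I,\ j\notin I}\frac{z_i+z_j}{z_i-z_j}.
\]
Let $\Lambda(h,m,k)$ be the coefficient of $x^hz_1^{-1}\cdots z_k^{-1}$ in
\begin{multline}\label{eq:all}
(1-x)^{h+1}\,\Theta_k(z)\prod_{i<j}\frac{z_j-z_i}{1-(z_i-z_j)^2}\\
\times\prod_{i=1}^k\Big(\frac{1-z_i+x}{z_i-x}\Big)^{m}(1-z_i)^k\big(z_i^{-i}-(z_i-1)^{-i}\big),
\end{multline}
expanded first in $x$ and then as a Laurent series at $z=0$.

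\begin{theorem}\label{thm:two}
Consider the PNN with widths $(2,h,k)$ and activation degree $r$, where $k\geq2$ and $km>h$. Its learning degree is at most $\Lambda(h,m,k)$. Equality holds in each of the cases
\begin{equation}\label{eq:range}
r\geq h^2,\qquad h\leq4,\qquad k=2,\qquad r\leq h+1.
\end{equation}
If moreover $k\geq h$, then for every $r$
\begin{equation}\label{eq:stable}
\Lambda(h,m,k)=\sum_{i,j\geq0}2^{i+j}\binom{h+1}{i+j+1}\phi_i(m)\,\phi_j(m).
\end{equation}
\end{theorem}

\begin{example}
We have $\phi_i(m)=(m-1)^i$ for $i\leq2$ and $\phi_3(m)=(m-1)^3-\binom{m+1}3$. For $h=1,2,3$, formula \eqref{eq:stable} gives the learning degrees
\[
4r-2,\qquad3(2r-3)^2,\qquad4(2r-5)^3-16\binom{r-1}3.
\]
Some values are listed in Table~\ref{tab}. For $h=3$ and $r=4$, the learning degrees for $k=1,2,3,4,\dots$ are $1,68,92,92,\dots$.
\end{example}

\begin{table}[h]
\centering
\begin{tabular}{c|cccc}
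 & $r=h$ & $r=h+1$ & $r=h+2$ & $r=h+3$\\ \hline
$h=1$ & 2 & 6 & 10 & 14\\
$h=2$ & 3 & 27 & 75 & 147\\
$h=3$ & 4 & 92 & 436 & 1212\\
$h=4$ & 5 & 261 & 2101 & 8325
\end{tabular}
\medskip
\caption{Learning degrees for widths $(2,h,k)$ with $k>h$.}
\label{tab}
\end{table}

\begin{example}\label{ex:EY}
For $r=h$, the neurovariety consists of all $k\times(h+1)$ matrices of rank at most $h$, and $b=h$. The learning degree is $1$ for $k\leq h$ and $h+1$ for $k>h$. This case also follows from the Eckart--Young theorem, as for linear networks \cite{TKB}, and all critical points are real. For $h=2$ it explains the observations in \cite[Remark 6.9]{KLW}.
\end{example}

\subsection{Apolarity}

Let $P_j$ be the space of binary forms of degree $j$, so that $V=P_r$. Let $R_j=P_j^*$ be the space of homogeneous constant coefficient differential operators of order $j$. For $0\neq g\in R_h$ with $h\leq r$, put $U_g=\{f\in V:gf=0\}$. Its annihilator is $gR_{m-1}\subseteq R_r$. We use two classical facts \cite[\S1.3]{IK}. For pairwise independent linear forms $\ell_1,\dots,\ell_p$, the sum
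\begin{equation}\label{eq:jordan}
\sum_{i=1}^p\ell_i^{\,r-a_i+1}P_{a_i-1}
\end{equation}
is direct whenever $\sum a_i\leq r+1$. It equals $U_g$ if $g$ has the roots $[\ell_i]$ with multiplicities $a_i$.

It follows that $g\mapsto U_g$ embeds $\P^h=\P(R_h)$ with image $Y$. The spaces $U^\perp$ form a bundle $\mathcal W\cong\O(-1)^m$ on $Y$. The equations $gf_1=\dots=gf_k=0$ are $km$ linear conditions on $g$, so the architecture is filling if $km\leq h$. It is also filling if $h>r$.

\begin{lemma}\label{lem:regular2}
If $k\geq2$ and $km>h$, then $k$ is regular.
\end{lemma}

\begin{proof}
Fix $g$. If $\gcd(g,g')$ has degree $h-e$ with $e\geq1$, then $gR_{m-1}\cap g'R_{m-1}$ has dimension $\max(m-e,0)$. So $U_g\cap U_{g'}$ has codimension $\min(e,m)$ in $U_g$. It depends only on the pencil $\langle g,g'\rangle$, and these pencils form a family of dimension $e-1<k\min(e,m)$. Hence a general $f\in U_g^k$ determines $[g]$.

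Write $q(u_i,\cdot)=gw_i$ with $w_i\in R_{m-1}$. The equations of $\I_k$ become $\sum_i(\dot gw_i)f_i=0$ for $\dot g\in R_h/\C g$. For fixed $(g,w)$ they are linear in $f$. The equation of $\dot g$ is trivial exactly when $g$ divides every $\dot gw_i$. So the rank is $h-j$, where $j=\deg\gcd(g,w_1,\dots,w_k)$. The nonzero $w$ with a given $j\geq1$ have codimension $kj>j$, and $w=0$ has codimension $km>h$. Irreducibility follows as in Lemma~\ref{lem:regular}.
\end{proof}

\subsection{Transversality of moment matrices}

The form \eqref{eq:q} is $q(f,f')=\lambda(ff')$ for some $\lambda\in P_{2r}^*$. This $\lambda$ is general, because a general binary form of degree $2r$ is a sum of $r+1\leq N$ powers. Still, $q$ depends on only $2r+1$ parameters, while a general form on $V$ depends on $\binom{r+2}2$. Our count needs the following property.

\begin{definition}\label{def:trans}
The form $q$ is \emph{$k$-transversal} if there are no $U\in Y$ and linearly independent $f_1,\dots,f_c\in U\cap U^\perp$ with $1\leq c\leq k$ and
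\[
\sum_{j=1}^cq(\xi f_j,f_j)=0\qquad\text{for all }\xi\in T_UY.
\]
\end{definition}

\begin{proposition}\label{prop:trans}
A general form on $V$ is $k$-transversal. In each of the cases \eqref{eq:range}, so is the form $\lambda(ff')$ for general $\lambda$.
\end{proposition}

\begin{proof}
We begin with the second claim. Suppose that a dense set of $\lambda$ admits a violation $(U_g,f_1,\dots,f_c)$. Note that $c\leq\min(k,m)$, so $c\leq2$ in the last two cases of \eqref{eq:range}. It therefore suffices to show that $c\geq3$, $h\geq5$ and $r<h^2$.

Put $K=\langle f_1,\dots,f_c\rangle$ and $M=\sum f_j\otimes f_j$. If $K\subseteq U_{g'}$ for a proper divisor $g'$ of $g$, we get a violation for a smaller width, since each motion of $g'$ induces one of $g$. Lowering $h$, we may assume that this does not happen. We may also assume that $c$ and the multiplicities $a_1,\dots,a_p$ of $g$ are fixed. Write $U=\bigoplus U_i$ as in \eqref{eq:jordan}.

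Let $X$ be the variety of tuples $([\ell_1],\dots,[\ell_p],M)$ with distinct $[\ell_i]$, where $M\in\Sym^2U$ has rank $c$ and its image $K$ lies in no such smaller $U_{g'}$. It is smooth of dimension $\nu-\binom c2$, where $\nu=ch+p$. Let $\mu\colon X\to P_{2r}$ be multiplication, $\mu(M)=\sum f_j^2$, and let $W$ be the image of $d\mu$ at a given point. Choose $\ell_i'$ independent of $\ell_i$. Varying $M$ and then each $\ell_i$ gives
\[
W=\sum_{i=1}^pW_i,\qquad W_i=\ell_i^{\,r-a_i}\big(\ell_iP_{a_i-1}K+\C\,(\ell_i')^{a_i}f^{(i)}\big).
\]
Here $f^{(i)}=\sum_j\gamma_jf_j$, where $\gamma_j$ is the coefficient of $\ell_i^{\,r-a_i+1}(\ell_i')^{a_i-1}$ in the $U_i$-component of $f_j$. By minimality, $f^{(i)}\neq0$.

A violation satisfies $\lambda(W)=0$. So there is a smooth irreducible locally closed set $\mathcal C\subseteq X\times P_{2r}^*$ on which $\lambda(W)=0$ and $w=\dim W$ is constant, which is stable under scaling $M$, and whose projection to $P_{2r}^*$ is a submersion.

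\emph{Step 1: $c\geq3$.} Since $\mu(M)\in W$, we have $\lambda(\mu(M))=0$ on $\mathcal C$. Differentiating along $\mathcal C$ and using $\lambda(W)=0$ gives $\dot\lambda(\mu(M))=0$ for all $\dot\lambda$. Hence $\mu(M)=0$. A sum of the squares of one or two independent forms is a product of two nonzero forms, so $c\geq3$. If $\mu$ is replaced by the map $M\mapsto M\in\Sym^2V$, the same argument gives $M=0$. This proves the first claim of the proposition.

\emph{Step 2: $h\geq5$.} Differentiate $\lambda(ff')=0$ along $\mathcal C$, for $f,f'\in K$. Since $\lambda(KU)=0$, the restriction of $\dot\lambda$ to the span $K^2$ of the products $ff'$ is a linear function of the motion $\xi\in T_UY$. As $\dot\lambda$ is arbitrary, $\dim K^2\leq h$. Orders of vanishing at a point show that $\dim K^2\geq2c-1\geq5$.

\emph{Step 3: an upper bound for $w$.} Let $X'$ be the image of $\mathcal C$ in $X$. We have $\dim\mathcal C\geq2r+2$, and the fibers over $X'$ have dimension at most $2r+1-w$. So $\dim X'\geq w+1$. Since $\mu$ vanishes on $X'$, also $\dim X'\leq\dim X-w$. Using $c\geq3$ we obtain
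\begin{equation}\label{eq:gap}
\nu-2w\geq\binom c2+1\geq\frac{(c+1)^2}4 .
\end{equation}

\emph{Step 4: if $r\geq h^2$, then $\dim W_i=a_ic+1$ at a general point of $\mathcal C$.} Fix $\x_0\in\C^2$ at which no $\ell_i$ vanishes for a general point of $\mathcal C$. Consider all pairs $(([\ell_i])_i,[f])$ such that $\ell_i(\x_0)\neq0$ and all $p$ components of $f\in U$ vanish at $\x_0$. They form a family of dimension at most $p+(h-p-1)<h$. For each pair, $\lambda(fU)=0$ imposes $h$ conditions on $\lambda$. So for general $\lambda$ the space $K$ contains no such $f$. The component vectors of $f_1,\dots,f_c$ are therefore independent at $\x_0$, and hence over the polynomial ring.

Put $a=a_i\leq h-p+1$. Then $h+(p-1)a\leq h+h^2/4\leq r+1$. By \eqref{eq:jordan} in degree $r+a$, the sum $\sum_lU_lP_a$ is direct. A relation $\sum_j\pi_jf_j=0$ with $\pi_j\in P_a$ thus holds in each component, and so it is trivial. Hence $P_a\otimes K\to P_{r+a}$ is injective, which gives the claim.

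\emph{Step 5: $r<h^2$.} Suppose $r\geq h^2$, and put $\nu_i=a_ic+1$, so that $\sum\nu_i=\nu$. The Wronskian of $W$ is a nonzero form of degree $w(2r+1-w)$. At a point where $W$ has vanishing orders $o_0<\dots<o_{w-1}$, it vanishes to order $\sum_j(o_j-j)$. At the zero of $\ell_i$, at least $\nu_i$ of these orders are $\geq r-a_i$, by Step 4. So the Wronskian vanishes there to order at least $\nu_i(r-a_i-w+\nu_i)\geq\nu_i(r+1-w)$. Summing over $i$ gives $w(2r+1-w)\geq\nu(r+1-w)$, that is,
\[
r(\nu-2w)\leq(w-1)(\nu-w)<\frac{\nu^2}4\leq\frac{(c+1)^2h^2}4 .
\]
With \eqref{eq:gap} this gives $r<h^2$, a contradiction.
\end{proof}

We will use transversality in matrix form. Choose a $q$-orthonormal basis of $V$.

\begin{lemma}\label{lem:matrix}
Let $q$ be $k$-transversal. Let $u$ be a matrix with columns in $U^\perp$, and let $M$ be a symmetric matrix such that $u$ is injective on $\im M$. Suppose that $\tr(Mu^T\dot u)=0$ for every first-order motion of $(U,u)$ that keeps the columns in $U^\perp$. If $M$ has rank at most $k$, or if $k\geq h$, then $M=0$.
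\end{lemma}

\begin{proof}
Write $M=\sum_{j=1}^cy_jy_j^T$ with independent $y_j$, and put $f_j=uy_j\in U^\perp$. Motions with $U$ fixed show that $f_j\in U$, so $c\leq h$. For a motion with $\dot U=\xi$ we have $q(f_j,\dot uy_j)=-q(\xi f_j,f_j)$. If $c\geq1$, this contradicts Definition~\ref{def:trans}.
\end{proof}

\section{Counting Critical Points}\label{sec:count}

We now compute $\ED_q(\V_k)$ for transversal $q$. The loss can be written as a trace $\tr(A^{-1}B)$, and
\[
\tr(A^{-1}B)=\lim_{\theta\to0}\frac{\log\det(A+\theta B)-\log\det A}{\theta}.
\]
This degeneration splits the relevant characteristic class into two classes attached to matrix inversion. Conic limits of graphs of differentials are familiar from the theory of characteristic cycles \cite{Gin}; we use only intersection theory as in \cite{Ful}.

\subsection{An intersection formula}

Let $\mathsf G$ be a general linear group and $E$ a representation with weights $\alpha$. Let $\C^*$ scale the last two factors of $E\times E^*\times\C$ with weight $\zeta$. An invariant closed subscheme $\Gamma$ of pure dimension $\dim E+1$ has an equivariant class $[\Gamma]$, a homogeneous polynomial of degree $\dim E$. We put
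\[
\gamma(\Gamma)=\frac{[\Gamma]|_{\zeta=1}}{\prod_\alpha(1-\alpha)}.
\]

\begin{definition}
Let $F$ be an invariant regular function on a dense invariant open set $E^\circ\subseteq E$. We call $\Gamma$ a \emph{model} of $F$ if its part with $\eps\neq0$ is the reduced graph $\{(a,\eps\,d_aF,\eps):a\in E^\circ\}$, and if $\eta$ is conormal to the $\mathsf G$-orbit of $a$ for every $(a,\eta,\eps)\in\Gamma$.
\end{definition}

Let $Z$ be a smooth projective variety with a principal $\mathsf G$-bundle. Let $\mathcal E$ be the associated bundle with fiber $E$, and let $s$ be a section. If $\eta$ is conormal to the orbit of $s(z)$, then $\eta\circ d_zs\in T_z^*Z$ does not depend on the local trivialization.

\begin{lemma}\label{lem:count}
Let $\Gamma$ be a model of $F$. Suppose that $F\circ s$ has finitely many critical points, and that
\begin{equation}\label{eq:boundary}
(s(z),\eta,0)\in\Gamma\ \text{ and }\ \eta\circ d_zs=0\quad\text{imply}\quad\eta=0.
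\end{equation}
Then the number of critical points, with multiplicity, is $\int_Zc(T^*Z)\,\gamma(\Gamma)$.
\end{lemma}

\begin{proof}
Let $e=\dim Z$. Consider the bundle of lines $\P(\mathcal E^*\oplus\O)$, with $\zeta=c_1(\O(1))$. The triple $(s,\eta,\eps)$ is a section of $\mathcal E\oplus\mathcal E^*(1)\oplus\O(1)$. The refined pullback of $\Gamma$ is an $e$-dimensional class that is supported on the preimage of $\Gamma$ and represents $[\Gamma]$. Where $\eps\neq0$, it is the fundamental class of $s^{-1}(E^\circ)$.

On the reduced preimage of $\Gamma$, the form $\eta\circ ds$ is a section of $T^*Z(1)$. By \eqref{eq:boundary}, its zero scheme is the critical scheme of $F\circ s$. Its length is therefore $\int[\Gamma]\,c_e(T^*Z(1))$; see \cite[\S14.1]{Ful}. Pushing forward to $Z$ means dividing by $\zeta\prod(\zeta-\alpha)$, expanding at $\zeta=\infty$, and taking the coefficient of $\zeta^{-1}$. The quotient is homogeneous of degree $e-1$, so this coefficient is the part of degree $e$ at $\zeta=1$.
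\end{proof}

We will verify \eqref{eq:boundary} with the following form of Bertini's theorem.

\begin{lemma}\label{lem:bertini}
Suppose that an algebraic group $\mathsf H$ containing $\mathsf G$ acts on $E$ with finitely many orbits. Let $s_\kappa$ be sections that depend algebraically on a vector $\kappa$. For general $\kappa$ the following holds. If $\eta$ is conormal to the $\mathsf H$-orbit of $s_\kappa(z)$ and $\eta\circ d_zs_\kappa=0$, then $\eta$ kills all derivatives of $s_\kappa(z)$ with respect to $\kappa$.
\end{lemma}

\begin{proof}
For each orbit $O$, split $\{(z,\kappa):s_\kappa(z)\in O\}$ into finitely many smooth pieces. Over a general $\kappa$, each piece projects submersively to the parameter space. So for every $\dot\kappa$ there is a $\dot z$ such that the derivative of $s$ along $(\dot z,\dot\kappa)$ is tangent to $O$. Now apply $\eta$.
\end{proof}

\subsection{Matrix inversion}

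Let $\Gamma_j^{\mathrm{sym}}$ and $\Gamma_j^{\mathrm{mat}}$ be the closures of $\{(A,\eps A^{-1},\eps)\}$, where $A$ runs over the invertible symmetric, respectively arbitrary, $j\times j$ matrices. They are flat over the $\eps$-line. A fiber product of two of them over this line is again flat, so it is the closure of its part with $\eps\neq0$. It is a proper, generically transverse intersection of two cylinders. Hence $\gamma$ is multiplicative on such fiber products.

\begin{lemma}\label{lem:inversion}
\hfill
\begin{enumerate}
\item If all entries have weight $\alpha$, then $\gamma(\Gamma_m^{\mathrm{sym}})=\sum_i\phi_i(m)\,\alpha^i/(1-\alpha)^{i+1}$.
\item If the entry $(i,j)$ has weight $z_i+z_j$, then $\gamma(\Gamma_k^{\mathrm{sym}})=\Theta_k(z)$.
\item If column $i$ has weight $z_i$, then
\[
\gamma(\Gamma_k^{\mathrm{mat}})=\frac{\det\big(z_i^{-j}-(z_i-1)^{-j}\big)_{i,j=1}^k}{\det\big(z_i^{-j}\big)_{i,j=1}^k}.
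\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write points as $(A,M,\eps)$.

(1) The variety is the graph of $\eps=\tr(AM)/m$ over the bicone of the graph of projective inversion. The multidegrees of the latter are the $\phi_i(m)$. So the class is $\zeta\sum_i\phi_i(m)\alpha^i(\zeta-\alpha)^{\binom{m+1}2-1-i}$.

(2) The class equals that of the fiber $\eps=0$ in $E\times E^*$. This fiber lies in $\{AM=0\}$, which is the union of the varieties
\[
C_c=\{(A,M):A(K)=0\text{ and }M\in\Sym^2K\text{ for some }K\in\Gr(c,k)\},
\]
for $0\leq c\leq k$. Each has dimension $\binom{k+1}2$, and we claim that each occurs with multiplicity one. Use blocks of sizes $c$ and $k-c$. Where $M_{11}$ and $A_{22}$ are invertible, the equations $AM=MA=\eps I$ express all entries as regular functions of $A_{12},A_{21},A_{22},M_{11},\eps$. By dimension, the free entries of these are coordinates on the variety. So the fiber is reduced on this chart. It contains $(\diag(0,I),\diag(I,0))$, which lies on $C_c$ only. This proves the claim.

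As in \cite{BR}, $C_c$ is the birational image of a vector bundle over $\Gr(c,k)$. Torus localization gives
\[
[C_c]=\sum_{|I|=c}\frac{\prod_{\{i\leq j\}\not\subseteq I^{\mathsf c}}(z_i+z_j)\ \prod_{\{i\leq j\}\not\subseteq I}(\zeta-z_i-z_j)}{\prod_{i\in I,\,j\notin I}(z_i-z_j)},
\]
where $I^{\mathsf c}$ is the complement of $I$. Summing over $c$ yields $\Theta_k$.

(3) Give the rows additional weights $y_j$. The same argument, over $\Gr(c,k)^2$, gives
\[
\gamma=\sum_{|I|=|J|}\frac{\prod_{(i,j)\notin I^{\mathsf c}\times J^{\mathsf c}}(z_i+y_j)}{\prod_{I\times J}(1-z_i-y_j)\ \prod_{I\times I^{\mathsf c}}(z_i-z_{i'})\ \prod_{J\times J^{\mathsf c}}(y_j-y_{j'})}.
\]
By Laplace expansion and Cauchy's determinant formula, this equals
\[
\det\Big(\frac1{z_i+y_j}+\frac1{1-z_i-y_j}\Big)\Big/\det\Big(\frac1{z_i+y_j}\Big).
\]
Now let $y\to0$.
\end{proof}

\subsection{Many outputs}

\begin{proposition}\label{prop:many}
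If $q$ is $h$-transversal, then $D_q(Y)$ equals the right-hand side of \eqref{eq:stable}.
\end{proposition}

\begin{proof}
Let $u$ be a frame of $\mathcal W\cong\O(-1)^m$, and put $A=u^Tu$ and $B=u^TSu$. These are symmetric matrices of quadrics on $\P^h$, and $\psi_S=\tr S-\tr(A^{-1}B)$. We apply Lemma~\ref{lem:count} to $s=(A,B)$, with $\mathsf G=\GL_1$ and all weights equal to $2x$, where $x$ is the hyperplane class.

The function $\theta^{-1}\log(\det(A+\theta B)/\det A)$ has differential $\tr(M_1\,dA+M_2\,dB)$, where $M_2=(A+\theta B)^{-1}$ and $M_1=-A^{-1}BM_2$. Multiply it by $\eps$ and take the closure of the graph, with $\theta$ as an additional variable. We obtain a flat family $\Gamma_\theta$ over the $\theta$-line. It is trivial over $\theta\neq0$, by rescaling $B$, and it satisfies
\begin{equation}\label{eq:family1}
(A+\theta B)M_2=\eps I,\qquad AM_1+BM_2=0 .
\end{equation}
These equations imply $A(M_2-\theta M_1)=\eps I$. So for $\eps\neq0$ they define the graph, also at $\theta=0$. Thus $\Gamma_0$ is a model of $\tr(A^{-1}B)$. In the coordinates $(A,A+B)$, the fiber $\Gamma_1$ is, up to a sign, the fiber product of two copies of $\Gamma_m^{\mathrm{sym}}$. By flatness, $\gamma(\Gamma_0)=\gamma(\Gamma_m^{\mathrm{sym}})^2$.

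We check \eqref{eq:boundary}. The group $\mathsf H=\GL_m(\C[\delta]/\delta^2)$ acts on $A+\delta B$ by congruence. Each orbit contains a diagonal matrix with entries in $\{1,\delta,0\}$, so there are finitely many. For $\theta=\eps=0$, the equations \eqref{eq:family1} say that $(M_1,M_2)$ is conormal to the orbit. Lemma~\ref{lem:bertini} with parameter $S$ gives $M_2=0$. Then $AM_1=0$ and $\tr(M_1\,dA)=0$, so $M_1=0$ by Lemma~\ref{lem:matrix}.

By Lemmas~\ref{lem:count} and~\ref{lem:inversion},
\[
D_q(Y)=[x^h]\ (1-x)^{h+1}\sum_{i,j}\phi_i(m)\phi_j(m)\frac{(2x)^{i+j}}{(1-2x)^{i+j+2}}.
\]
The substitution $x=y/(1+y)$ in the residue shows that
\[
[x^{h-l}]\,\frac{(1-x)^{h+1}}{(1-2x)^{l+2}}=[y^{h-l}]\,\frac1{(1-y)^{l+2}}=\binom{h+1}{l+1}.\qedhere
\]
\end{proof}

\subsection{Any number of outputs}

\begin{proposition}\label{prop:any}
If $k\geq2$, $km>h$ and $q$ is $k$-transversal, then $\ED_q(\V_k)=\Lambda(h,m,k)$.
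\end{proposition}

\begin{proof}
Let $Z=\Gr(k,\mathcal W\oplus\O^k)$ over $\P^h$. A point of $Z$ is given by $U$ and a matrix $\binom uv$ of rank $k$, modulo $\mathsf G=\GL_k$. Here $u$ has $k$ columns in $U^\perp$ and $v$ is a $k\times k$ matrix. View a general $t\in V^k$ as an $n\times k$ matrix, and put
\[
B=(u-tv)^T(u-tv),\qquad s=(v,B),\qquad F(v,B)=\tr\big((v^Tv)^{-1}B\big).
\]
Where $v$ is invertible we may take $v=I$, and then $F\circ s=q(u-t)$. Its critical equations say that $f=t-u$ lies in $U^k$ and that $\sum_iq(\xi f_i,u_i)=0$ for all $\xi$. By Lemmas~\ref{lem:fiber} and~\ref{lem:regular2}, they define $\ED_q(\V_k)$ reduced points.

\emph{The model.} The function $\theta^{-1}\log(\det(v^Tv+\theta B)/\det(v)^2)$ has differential $2\tr(Q\,dv)+\tr(M\,dB)$, where $M=(v^Tv+\theta B)^{-1}$ and $Q=-MBv^{-1}$. As in Proposition~\ref{prop:many} we obtain a flat family $\Gamma_\theta$, trivial over $\theta\neq0$. On it, $M(v^Tv+\theta B)=\eps I$ and
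\begin{equation}\label{eq:family2}
Qv+MB=0,\qquad vMv^T-\theta\,vQ=\eps I,\qquad vQ=(vQ)^T .
\end{equation}
The last equation follows from the second for $\theta\neq0$, and hence holds on the closure. For $\eps\neq0$ these equations force $v$ to be invertible and determine $M$ and $Q$. So $\Gamma_0$ is a model of $F$. The change of coordinates $(v,B)\mapsto(v,v^Tv+B)$ is equivariant and so preserves equivariant classes. Up to rescaling a covector, it turns $\Gamma_1$ into the fiber product of $\Gamma_k^{\mathrm{mat}}$ and $\Gamma_k^{\mathrm{sym}}$. Hence $\gamma(\Gamma_0)=\gamma(\Gamma_k^{\mathrm{mat}})\,\Theta_k(z)$, where the $z_i$ are the Chern roots of the dual tautological bundle of $Z$.

\emph{The boundary condition.} Let $\mathsf H$ be the group of transformations
\[
(v,B)\mapsto\big(ovg,\ g^T(B+v^TCv)g\big),\qquad g\in\GL_k,\quad C=C^T,\quad o\in\mathrm O_k .
\]
It has finitely many orbits. Indeed, modulo $C$ only the restriction of $B$ to $\ker v\times\C^k$ matters. Split off orthogonally the nondegenerate part of $B$ on $\ker v$. What remains is a linear map from the radical of $B|_{\ker v}$ to $(\im v)^*$. Up to $g$, it is determined by the annihilator $R\subseteq\im v$ of its image. Finally, $\mathrm O_k$ has finitely many orbits on flags $R\subseteq\im v\subseteq\C^k$, because it is a symmetric subgroup of $\GL_k$ \cite{Mat}.

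For $\theta=\eps=0$, the three equations \eqref{eq:family2} say that $\eta=(2Q,M)$ kills the infinitesimal actions of $g$, $C$ and $o$, respectively. Suppose that also $\eta\circ ds=0$. Lemma~\ref{lem:bertini} with parameter $t$ gives $vM(u-tv)^T=0$. Since $vMv^T=0$ and $\binom uv$ has rank $k$, we get $vM=0$. In particular $u$ is injective on $\im M$. For motions with $\dot v=0$, the condition $\eta\circ ds=0$ now reads $\tr(Mu^T\dot u)=0$. So $M=0$ by Lemma~\ref{lem:matrix}. Varying $v$ then gives $Q=0$, which proves \eqref{eq:boundary}.

\emph{The integral.} By Lemma~\ref{lem:count}, $\ED_q(\V_k)=\int_Zc(T^*Z)\,\gamma(\Gamma_k^{\mathrm{mat}})\,\Theta_k$. Here
\[
c(T^*Z)=(1-x)^{h+1}\,\frac{\prod_i(1-z_i+x)^m(1-z_i)^k}{\prod_{i<j}\big(1-(z_i-z_j)^2\big)}.
\]
By the Gysin formula for a Grassmann bundle, the integral over $Z$ of a series $\Phi(x,z)$ symmetric in $z$ is the coefficient of $x^hz_1^{-1}\cdots z_k^{-1}$ in
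\[
\frac1{k!}\,\Phi(x,z)\,\frac{\prod_{i\neq j}(z_i-z_j)}{\prod_i(z_i-x)^mz_i^k}.
\]
Insert Lemma~\ref{lem:inversion}(3) and use $\det(z_i^{-j})\prod_iz_i^k=\prod_{i<j}(z_i-z_j)$. The determinant $\det(z_i^{-j}-(z_i-1)^{-j})$ is then multiplied by an antisymmetric series, so its $k!$ terms contribute equally. Keeping only the diagonal term gives \eqref{eq:all}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $q$ be the form of general samples. In the cases \eqref{eq:range}, Propositions~\ref{prop:trans} and~\ref{prop:any} give $\ED_q(\V_k)=\Lambda(h,m,k)$. In any case there are $k$-transversal positive definite forms $q'$ arbitrarily close to $q$, so $\ED_q(\V_k)\leq\ED_{q'}(\V_k)=\Lambda(h,m,k)$. If $k\geq h=b$, then $\ED_{q'}(\V_k)=D_{q'}(Y)$ by Lemmas~\ref{lem:varpro} and~\ref{lem:regular2}, and Proposition~\ref{prop:many} gives \eqref{eq:stable}.
\end{proof}

\section{Conclusion}

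The growth of the generic ED degree with the number of outputs does not reflect the training problem. For every PNN, the number of critical points of the squared loss is bounded in terms of the other widths and the activation degree. Once there are more than $\dim Y$ outputs, it equals the degree of a linear optimization problem on the feature variety $Y$. For shallow networks with two inputs, we expressed this degree through the degrees of matrix inversion.

Some questions remain open. Does equality hold in Theorem~\ref{thm:two} when $k\geq3$, $h\geq5$ and $h+2\leq r<h^2$? It would suffice to extend Proposition~\ref{prop:trans} to this range. What replaces \eqref{eq:stable} for three or more inputs, where the feature variety can be singular? How many of the critical points can be real when $r>h$?

\begin{thebibliography}{MMMSV24}

\bibitem[ABKPT25]{ABKPT} Y.~Arjevani, J.~Bruna, J.~Kileel, E.~Polak and M.~Trager, Geometry and optimization of shallow polynomial networks, arXiv:2501.06074.

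\bibitem[BR09]{BR} H.-C.~Graf von Bothmer and K.~Ranestad, A general formula for the algebraic degree in semidefinite programming, \emph{Bull. Lond. Math. Soc.} 41 (2009).

\bibitem[DHOST16]{DHOST} J.~Draisma, E.~Horobe\c{t}, G.~Ottaviani, B.~Sturmfels and R.~R.~Thomas, The Euclidean distance degree of an algebraic variety, \emph{Found. Comput. Math.} 16 (2016).

\bibitem[FHR26]{FHR} H.~Friedman, S.~Ho\c{s}ten and A.~Rosana, Euclidean distance optimization within the Grassmannian, arXiv:2610.02018.

\bibitem[FRS26]{FRS} H.~Friedman, A.~Rosana and B.~Sturmfels, Distance optimization in the Grassmannian of lines, arXiv:2601.22843.

\bibitem[Ful98]{Ful} W.~Fulton, \emph{Intersection Theory}, 2nd ed., Springer, 1998.

\bibitem[Gin86]{Gin} V.~Ginsburg, Characteristic varieties and vanishing cycles, \emph{Invent. Math.} 84 (1986).

\bibitem[GP73]{GP} G.~H.~Golub and V.~Pereyra, The differentiation of pseudo-inverses and nonlinear least squares problems whose variables separate, \emph{SIAM J. Numer. Anal.} 10 (1973).

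\bibitem[Gra26]{Gra} G.~Graziani, On the Euclidean distance degree of shallow polynomial networks, arXiv:2601.16071.

\bibitem[IK99]{IK} A.~Iarrobino and V.~Kanev, \emph{Power Sums, Gorenstein Algebras, and Determinantal Loci}, Lecture Notes in Math. 1721, Springer, 1999.

\bibitem[KLW24]{KLW} K.~Kubjas, J.~Li and M.~Wiesmann, Geometry of polynomial neural networks, \emph{Algebr. Stat.} 15 (2024), arXiv:2402.00949.

\bibitem[KTB19]{KTB} J.~Kileel, M.~Trager and J.~Bruna, On the expressive power of deep polynomial neural networks, \emph{Adv. Neural Inf. Process. Syst.} 32 (2019).

\bibitem[Mat79]{Mat} T.~Matsuki, The orbits of affine symmetric spaces under the action of minimal parabolic subgroups, \emph{J. Math. Soc. Japan} 31 (1979).

\bibitem[MMMSV24]{MMMSV} L.~Manivel, M.~Micha{\l}ek, L.~Monin, T.~Seynnaeve and M.~Vodi\v{c}ka, Complete quadrics: Schubert calculus for Gaussian models and semidefinite programming, \emph{J. Eur. Math. Soc.} 26 (2024).

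\bibitem[OSS14]{OSS} G.~Ottaviani, P.-J.~Spaenlehauer and B.~Sturmfels, Exact solutions in structured low-rank approximation, \emph{SIAM J. Matrix Anal. Appl.} 35 (2014).

\bibitem[OSV21]{OSV} G.~Ottaviani, L.~Sodomaco and E.~Ventura, Asymptotics of degrees and ED degrees of Segre products, \emph{Adv. in Appl. Math.} 130 (2021), arXiv:2008.11670.

\bibitem[SMK24]{SMK} V.~Shahverdi, G.~L.~Marchetti and K.~Kohn, On the geometry and optimization of polynomial convolutional networks, arXiv:2410.00722.

\bibitem[SU10]{SU} B.~Sturmfels and C.~Uhler, Multivariate Gaussians, semidefinite matrix completion, and convex algebraic geometry, \emph{Ann. Inst. Statist. Math.} 62 (2010).

\bibitem[TKB20]{TKB} M.~Trager, K.~Kohn and J.~Bruna, Pure and spurious critical points: a geometric study of linear networks, \emph{International Conference on Learning Representations}, 2020.

\end{thebibliography}

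\end{document}
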